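\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\given}{\,|\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Heavy tails and operator-norm posterior contraction\\ in Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
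We study Bayesian estimation of a sparse $p\times p$ precision matrix from $n$ Gaussian observations, when the graph is unknown and $p$ may be nearly exponential in $n$. The prior has heavy-tailed entries with a very small deterministic scale; the graphical horseshoe with a small global parameter is an example. We show that the ordinary posterior contracts in operator norm, and adapts to the sparsity without any hyperprior. For $s$ nonzero entries per row the rate is the minimax one, $s\sqrt{\log p/n}$. Earlier results for such priors are in Frobenius norm and require $p=o(n)$. No ordering of the variables, decomposability or minimal signal strength is assumed. We do assume that the true matrix is \emph{localisable}. This covers diagonally dominant matrices on arbitrary graphs and well-conditioned matrices on graphs of polynomial growth, but our results do not extend to every sparse matrix. Entrywise rates and graph recovery are also obtained.
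\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Estimating a sparse precision matrix is a basic problem of high-dimensional statistics. One observes
\begin{equation}\label{model}
X_1,\dots,X_n\ \overset{\text{iid}}{\sim}\ \mathcal N_p(0,\Si_0),\qquad \Om_0=\Si_0^{-1}=(\om_{0,jk}),
\end{equation}
and the nonzero entries of $\Om_0$ define an unknown conditional independence graph. Suppose that each row has at most $s$ nonzero entries, and that the condition number and the absolute row sums are bounded. Cai, Liu and Zhou \cite{clz16} showed, under growth conditions on $s$ and $p$, that the minimax rate in spectral norm is
\begin{equation}\label{ratefreq}
s\sqrt{\frac{\log p}{n}}.
\end{equation}

The usual Bayesian approach puts independent shrinkage priors on the entries of $\Om$ and restricts them to positive definite matrices. Examples are mixtures with a point mass \cite{bg15} and the graphical horseshoe \cite{lcb19}, which has also been used for multiple testing of edges \cite{bcv26}. For priors of this type and a true graph with edge set $E$, the known contraction rate is
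\begin{equation}\label{ratebayes}
\|\Om-\Om_0\|_F\lesssim \sqrt{\frac{(p+|E|)\log p}{n}},
\end{equation}
see \cite{bg15,sbdb24} and, for a recent use in regression, \cite{gd26}. Three comments are in order.
\begin{itemize}
\item The rate \eqref{ratefreq} allows $p$ to be much larger than $n$, while \eqref{ratebayes} tends to zero only if $p=o(n)$.
\item This cannot be repaired within the Frobenius norm, since the diagonal alone costs $\sqrt{p/n}$. For $p\gg n$ there is no consistency in Hellinger distance either. The approach through prior mass and tests \cite{ggv00} is tied to such global distances.
\item Posterior contraction for losses that are not intrinsic to the likelihood, with the operator norm in covariance estimation as a main example, is listed as an open problem in \cite[Section 6.4]{survey26}.
\end{itemize}
The question is thus whether a posterior, built from the Gaussian likelihood with no knowledge of the graph, can attain \eqref{ratefreq} when $p\gg n$.

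Our answer uses an idea from nonparametric regression. Agapiou and Castillo \cite{ac24} gave the coefficients of a function independent heavy-tailed priors, with scales deliberately much smaller than the signal. The small scale suppresses noise. The tail lets a real coefficient escape, at a price that is only logarithmic in the scale. The posterior then adapts to smoothness with no hyperparameter to sample, and it does so in supremum norm as well as in $L^2$. See \cite{ce25,ace26} for further developments.

The supremum-norm result of \cite{ac24} is for the white noise model, where the posterior is a product of one-dimensional laws. In model \eqref{model} all entries are coupled through $\log\det\Om$. We show that the one-dimensional mechanism survives in the \emph{full conditional} distributions of the entries. We then pass from these to the operator norm by a weighted monotonicity inequality for the score.

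\medskip
{\em Heavy-tailed priors on precision matrices.} Let $h$ be a probability density on $\mathbb R$ such that, for some $\nu>0$ and $c_h\ge1$,
\begin{equation}\label{tail}
c_h^{-1}|x|^{-1-\nu}\le h(x)\le c_h|x|^{-1-\nu},\qquad |x|\ge1.
\end{equation}
Student densities, including the Cauchy, satisfy \eqref{tail}, and so does the horseshoe density \cite{cps10}. For $M\ge1$ and $\sigma>0$, the prior $\Pi$ has density
\begin{equation}\label{prior}
\pi(\Om)\ \propto\ \mathbf 1\big\{(2M)^{-1}I\preceq\Om\preceq 2M I\big\}\ \prod_{j<k}\frac1\sigma\, h\Big(\frac{\om_{jk}}{\sigma}\Big)
\end{equation}
with respect to Lebesgue measure on symmetric matrices. A restriction on the eigenvalues is customary, see \cite{sbdb24}. The scale is
\begin{equation}\label{scale}
\sigma=(np)^{-K},\qquad K\ge2.
\end{equation}
One may take for $K$ a large constant. One may also take $K=\log^\delta(np)$ for some $\delta>0$, which is the analogue of the oversmoothed scales of \cite{ac24}. In neither case does the prior involve the graph or its sparsity. Three levels appear throughout:
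\begin{equation}\label{levels}
\veps=(np)^{-2},\qquad \la_0=\sqrt{\frac{\log(np)}{n}},\qquad \la=\sqrt{\frac{\log(1/\sigma)}{n}}=\sqrt K\,\la_0 .
\end{equation}
Entries below $\veps$ are negligible, $\la_0$ is the noise level, and $\la$ will act as a threshold.

\medskip
{\em Frequentist analysis and notation.} Let $p\ge2$ and $S=n^{-1}\sum_iX_iX_i^T$. The posterior $\Pi[\cdot\given X]$ has density proportional to $(\det\Om)^{n/2}e^{-n\tr(S\Om)/2}\pi(\Om)$. We study it under \eqref{model}, write $E_0$ for the corresponding expectation, and set $\Si=\Om^{-1}$.

For a matrix $A$, we denote by $A_j$ its $j$th row and by $\|A\|$, $\|A\|_F$ and $\|A\|_{\max}$ its spectral, Frobenius and entrywise maximum norms. Vector norms are written $|\cdot|_q$. For symmetric $A$, the norm $\|A\|_1=\max_j|A_j|_1$ dominates all $\ell_w$ operator norms, $1\le w\le\infty$, and in particular $\|A\|$.

\medskip
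{\em Localisable matrices.} For $M,V\ge1$, a symmetric matrix $\Om_0$ belongs to $\cL(M,V)$ if for every vertex $j$ there is a vector of positive weights $\mu^j$ with
\begin{equation}\label{mass}
\mu^j_j\ge1,\qquad \sum_{i=1}^p\mu^j_i\le V,
\end{equation}
such that, for $P=\diag(\mu^j)$, the matrix $A=P^{1/2}\Om_0P^{-1/2}$ satisfies
\begin{equation}\label{accretive}
\|A\|\le M,\qquad x^TAx\ge |x|_2^2/M\quad\text{for all }x\in\mathbb R^p.
\end{equation}
As $A$ is similar to $\Om_0$, the spectrum of $\Om_0$ then lies in $[1/M,M]$. Conversely, every matrix with such a spectrum is in $\cL(M,p)$. The point is that $V$ is often bounded independently of $p$. We consider two types of matrices, with a further constant $D\ge1$.

\medskip
[Dominant type]\ \ For some $v\in[1,D]^p$ and all $j$,
\begin{equation}\label{dom}
\om_{0,jj}\le M,\qquad \om_{0,jj}v_j-\sum_{k\ne j}|\om_{0,jk}|v_k\ge v_j/M.
\end{equation}
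The graph and its degrees are arbitrary. For $v=\mathbf 1$ this is strict diagonal dominance, and in general it is a quantitative form of walk-summability \cite{mjw06}. Attractive models, for which $\om_{0,jk}\le0$ off the diagonal, satisfy \eqref{dom} with $v=M\Si_0\mathbf 1$ and $D=M^2$ as soon as $\om_{0,jj}\le M$ and $\|\Si_0\|_1\le M$.

\medskip
[Geometric type]\ \ The spectrum of $\Om_0$ lies in $[1/M,M]$, and for some metric $\rho$ on $\{1,\dots,p\}$ and some $a>d\ge1$,
\begin{equation}\label{geo}
\#\{k:\rho(j,k)\le t\}\le D(1+t)^d,\qquad |\om_{0,jk}|\le D(1+\rho(j,k))^{-a},
\end{equation}
for all $j,k$ and $t\ge0$. The metric is unknown, and the interactions need not be weak. This covers Markov random fields on lattices of any dimension with unlabelled sites, and matrices with polynomial decay away from the diagonal after an unknown permutation.

\medskip
{\em Outline and summary of the results.} In Section \ref{sec:main} we obtain, for the single prior \eqref{prior},
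\begin{itemize}
\item a row-wise oracle inequality and an operator-norm rate over $\cL(M,V)$;
\item adaptive minimax rates over sparse matrices of dominant type, and adaptation to the unknown geometry for matrices of geometric type;
\item entrywise rates and recovery of the graph.
\end{itemize}
Section \ref{sec:disc} discusses the limits of these results. All proofs are in Section \ref{sec:proof}.

\medskip
{\em Comparison with other approaches.} To our knowledge, operator-norm guarantees for Bayesian methods with $p\gg n$ have so far needed one of the following.
\begin{itemize}
\item {\em Additional structure.} The graph is known and banded or decomposable in \cite{bg14,xkg15}. The variables have a known order in \cite{ll21,lll19}. In \cite{lc21} the graph is unknown, but it is decomposable and its edges satisfy a minimal signal condition. Covariance matrices with a sparse low-rank component are treated in \cite{pbpd14,gz15}.
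\item {\em An object other than the posterior.} Atchad\'e \cite{atchade19} obtains spectral-norm rates for a quasi-posterior based on separate nodewise regressions. The draws are post-processed in \cite{lll23}, and \cite{gnl19} studies a posterior mode.
\end{itemize}
Among frequentist methods, CLIME \cite{cll11} needs no condition like \eqref{accretive}. The classical analysis of the graphical lasso, which uses the same likelihood as we do, assumes irrepresentability \cite{rwry11}. Walk-summable and attractive models are studied in \cite{kkmm20}.

Some of our ingredients have precedents. Polynomial tails with a very small scale are used for sparse linear regression in \cite{sl23}. Conjugating an operator by weights is the method of Combes and Thomas \cite{ct73}, and polynomial decay as in \eqref{geo} is the setting of Jaffard \cite{jaffard90}. Our weights for \eqref{dom} come from the classical construction of diagonal Lyapunov functions for $M$-matrices \cite{bp94}.

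\section{Contraction in operator norm}\label{sec:main}

\subsection{A local oracle inequality}

We measure the sparsity of a row by its capped $\ell_1$ norm, as in \cite{rszz15}:
\begin{equation}\label{defr}
r_i=\sum_{k=1}^p\big(|\om_{0,ik}|\wedge\la\big),\qquad r=\max_i r_i .
\end{equation}
If each row has at most $s$ nonzero entries, then $r\le s\la$.

\begin{theorem}\label{thm:main}
In model \eqref{model}, consider the prior \eqref{prior} with \eqref{tail} and \eqref{scale}. There are $K_0,C,c>0$, depending only on $M$ and $h$, such that the following holds. Suppose $K\ge K_0$, $\Om_0\in\cL(M,V)$ and $Vr\le c$. Then there is a set $\cG$ of matrices, depending on the data, with
\[ E_0\,\Pi[\cG^c\given X]\le 2(np)^{-3}, \]
on which
\begin{gather}
|(\Om-\Om_0)_j|_2^2\le C\la\sum_{i=1}^p\mu_i^j\,r_i\qquad\text{for all }j,\label{local}\\
\|\Om-\Om_0\|_1\le CVr,\qquad \|\Si-\Si_0\|\le CVr.\label{op}
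\end{gather}
Moreover,
\begin{equation}\label{risk}
E_0\int\|\Om-\Om_0\|_1^2\,d\Pi(\Om\given X)\le C(Vr)^2 .
\end{equation}
\end{theorem}

For bounded $V$, the dimension enters only through $\log p$. The bound \eqref{local} is local: the error in row $j$ is governed by the sparsity of the rows that carry the weight $\mu^j$, so a hub elsewhere in the graph has little effect on it. By Jensen's inequality, \eqref{risk} also bounds the risk of the posterior mean.

\medskip
{\em Intuition behind the result.} Freeze all entries but $\om_{jk}$. What is left is a one-dimensional problem with a concave log-likelihood, whose derivative is $n(\Si_{jk}-S_{jk})$ and whose curvature is of order $n$. Leaving $[-\veps,\veps]$ costs about $\nu\log(1/\sigma)=\nu n\la^2$ in log prior mass. Outside this interval the prior density varies by at most a fixed power of $np$, however small $\sigma$ is.

Two facts follow. First, $|\Si_{jk}-S_{jk}|\lesssim\la$ for all entries, so posterior draws satisfy a constraint like that of the Dantzig selector \cite{ct07}. Second, an entry is either negligible or at least of order $\la$, and in the latter case its likelihood equation holds to the finer accuracy $\la_0$. Choosing $\sigma$ very small separates $\la$ from $\la_0$, and this separation absorbs the noise in the proof.

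\begin{remark}[Choice of the scale]
A constant $K\ge K_0$ gives $\la\asymp\sqrt{\log(np)/n}$. We have not tried to optimise $K_0$. The choice $K=\log^\delta(np)$ needs no knowledge of $K_0$, and it inflates $\la$ by the factor $\log^{\delta/2}(np)$.
\end{remark}

\begin{remark}[Non-Gaussian data]
The proof uses the data only through the event $\|S-\Si_0\|_{\max}\le C_0\la_0$. The same Gaussian posterior therefore satisfies Theorem \ref{thm:main} for independent centred sub-Gaussian observations with covariance $\Si_0$, with constants that also depend on the sub-Gaussian norm.
\end{remark}

\subsection{Adaptation to sparsity and to geometry}

\begin{proposition}\label{prop:classes}
A matrix of dominant type \eqref{dom} belongs to $\cL(2M,4M^2D^2)$. A matrix of geometric type \eqref{geo} belongs to $\cL(2M,V)$ for some $V$ depending only on $M,D,a,d$.
\end{proposition}

\begin{corollary}\label{cor:rates}
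Consider the prior \eqref{prior} with $2M$ in place of $M$ and a fixed $K\ge K_0$, where $K_0$ corresponds to $2M$. Suppose $p\ge n^\gamma$ for some $\gamma>0$. Consider either of the following classes and rates.
\begin{itemize}
\item[(a)] Matrices of dominant type with $\max_j\sum_k|\om_{0,jk}|^q\le s$, where $0\le q<1$ and $0^0=0$, and
\[ \delta_n=s\,(\log p/n)^{(1-q)/2}. \]
\item[(b)] Matrices of geometric type, and
\[ \delta_n=(\log p/n)^{(1-d/a)/2}. \]
\end{itemize}
If $\delta_n\to0$, then for $n$ large enough, uniformly over the class,
\[ E_0\int\|\Om-\Om_0\|_1^2\,d\Pi(\Om\given X)\lesssim\delta_n^2 . \]
The same holds in case (a) without the dominance assumption, for all matrices in $\cL(2M,V)$ with $V$ bounded.
\end{corollary}

The prior depends on none of $s,q,D,a,d,\rho$. Taking $q=0$ in (a) gives the rate \eqref{ratefreq}, with no extra logarithmic factor. The last statement of the corollary gives the rate $\sqrt{\log p/n}$ for every well-conditioned matrix supported on a graph of polynomial growth, with $\rho$ the graph distance capped at $p$.

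\begin{remark}[Optimality]
The rate in (a) is the minimax rate found in \cite{clz16} for all $\ell_w$ operator norms, including the spectral norm, in the range of $(s,p,n)$ considered there. The lower bound of \cite{clz16} is proved on diagonally dominant matrices, so it applies to our smaller class.

In the norm $\|\cdot\|_1$, the rate in (b) cannot be improved either, if $p\ge n$ and $M,D$ are large enough. This follows from a standard application of Fano's lemma \cite{tsybakov09}. Take the stars $I+\tau(e_1\mathbf 1_J^T+\mathbf 1_Je_1^T)$, where $J\subset\{2,\dots,p\}$ has $m\asymp\tau^{-d/a}$ elements and $\tau$ is a small multiple of $\sqrt{\log p/n}$. Each star satisfies \eqref{geo} for the metric $|i-k|^{1/d}$, once the variables are ordered so that $J$ follows $1$. One can select $e^{c'm\log p}$ stars at mutual distance at least $m\tau/2$, and their Kullback--Leibler divergences are $O(nm\tau^2)$.
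\end{remark}

\subsection{Entrywise loss and recovery of the graph}

\begin{theorem}\label{thm:graph}
Under the assumptions of Theorem \ref{thm:main}, there are $C',C''\ge1$, depending only on $M$ and $h$, such that on the same set $\cG$
\[ \|\Si-\Si_0\|_{\max}\le C'\la,\qquad \|\Om-\Om_0\|_{\max}\le C'V\la. \]
Suppose in addition that each row of $\Om_0$ has at most $s$ nonzero entries, and that all its nonzero off-diagonal entries exceed $2C'V\la$ in absolute value. Then, on $\cG$,
\begin{itemize}
\item the graph $\{\{j,k\}:|\om_{jk}|>C'V\la\}$ is the true graph;
\item the graph $\{\{j,k\}:|\om_{jk}|>\veps\}$ contains the true graph and has at most $C''Vs/K$ further edges at each vertex.
\end{itemize}
\end{theorem}

If $s$ and $V$ are bounded and $K\to\infty$, the second graph is eventually the true one. So the prior selects the graph through its tails alone, although no entry is ever exactly zero.

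\section{Discussion}\label{sec:disc}

A heavy-tailed prior with a very small scale yields minimax operator-norm contraction in Gaussian graphical models, for $p\gg n$ and an unknown graph. The proof uses no tests and no global distance between models. It combines a description of the one-dimensional conditionals with a deterministic inequality.

{\em Open directions.} The main limitation is the localisability assumption. For a graph of exponential growth whose interactions are neither dominant nor attractive, we know of no bound on $V$ that is free of $p$, and Theorem \ref{thm:main} may then give nothing. We therefore do not obtain \eqref{ratefreq} over the whole sparse class of \cite{clz16}, and we do not claim that the prior \eqref{prior} attains it there. Second, our scale is deterministic, and the results do not cover a half-Cauchy hyperprior on $\sigma$. Third, we have not addressed sampling. Posteriors with so small a scale can be multimodal, and the mixing time of coordinatewise samplers deserves study.

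\section{Proof of the main results}\label{sec:proof}

In the proofs of the theorems and lemmas, $C$ denotes constants that depend only on $M$ and $h$, and never on $K,V,n,p$. We use freely that $K_0$ is large and $c$ is small. Since $r\ge\la\wedge M^{-1}$, the assumption $Vr\le c$ gives $\la\le c$ and $r_i\ge\la\ge p\veps$ for all $i$. It also gives $\log(np)\le c^2n$. Hence $n$ is large, and $e^{-n/2}$ is smaller than any prescribed power of $1/(np)$.

Let $H$ be the law with density $\sigma^{-1}h(\cdot/\sigma)$. By \eqref{tail},
\begin{equation}\label{Hbounds}
H(|x|>\veps)\le C(\sigma/\veps)^\nu,\qquad H(J)\ge C_b^{-1}\sigma^\nu|J|,
\end{equation}
where $J\subset[-b,b]$ is any interval of length $|J|\ge4\sigma$ and $C_b$ depends only on $b$ and $h$. By Bernstein's inequality and a union bound, there is $C_0=C_0(M)$ such that
\[ \cA=\{\|S-\Si_0\|_{\max}\le C_0\la_0\} \]
has probability at least $1-(np)^{-3}$. We work on $\cA$, where also $S_{jj}\le2M$.

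The constraint in \eqref{prior} can block the motion of a single entry, so we first relax it. Let $L=2M$ and define, for positive definite $\Om$,
\[ Y=(\Om-LI)_+,\qquad \Psi(\Om)=\tfrac12\|Y\|_F^2,\qquad U(\Om)=-\log\det\Om+\tr(S\Om)+\Psi(\Om), \]
where the positive part is taken spectrally. The function $\Psi$ is half the squared Frobenius distance to the convex set $\{\Om\preceq LI\}$. It is therefore convex and differentiable, and its gradient $Y$ is $1$-Lipschitz in Frobenius norm. Also $0\preceq Y\preceq\Om$. Thus $U$ is convex, with gradient
\[ G=S-\Si+Y. \]
Let $Q=\prod_{j<k}H(d\om_{jk})\prod_jd\om_{jj}$. Let $\tPi$ be the probability measure on positive definite matrices with $Q$-density proportional to $e^{-nU/2}$; it is well defined by \eqref{Ulower} below. As $\Psi$ vanishes on the support of $\Pi$,
\begin{equation}\label{cond}
\Pi[\cdot\given X]\ \text{ is }\ \tPi\ \text{ conditioned on }\ \{(2M)^{-1}I\preceq\Om\preceq2MI\}.
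\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\Delta=\Om-\Om_0$ and
\[ F=\Si_0-\Si+Y=G-(S-\Si_0). \]
Let $\cG$ be the set on which the conclusions of Lemma \ref{lem:coord} hold, so that $\tPi[\cG]\ge1-(np)^{-3}$. Off $\cA$ we let $\cG$ be empty. With $C_2=C_0+C_1$, we have on $\cG$
\begin{align}
&|F_{ik}|\le C_2\la\quad\text{for all }i,k,\qquad |F_{ii}|\le C_2\la_0\quad\text{for all }i,\label{F1}\\
&|F_{ik}|\le C_2\la_0\ \text{ and }\ |\om_{ik}|\ge c_1\la\qquad\text{if }i\ne k\text{ and }|\om_{ik}|>\veps.\label{F2}
\end{align}
Let $\eta=1/(16M^4)$ and $b_{ik}=(|\om_{0,ik}|\wedge\la)+\veps$. We claim that for all $i,k$
\begin{equation}\label{pointwise}
|F_{ik}\Delta_{ik}|\le\eta\Delta_{ik}^2+C\la b_{ik},\qquad |\Delta_{ik}|\le C\big(\Delta_{ik}^2/\la+b_{ik}\big).
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $|\om_{0,ik}|\ge c_1\la/2$, which includes all diagonal entries. Then $b_{ik}\ge c_1\la/2$. By \eqref{F1}, $|F_{ik}\Delta_{ik}|\le\eta\Delta_{ik}^2+C_2^2\la^2/(4\eta)$. Also $|\Delta_{ik}|\le\Delta_{ik}^2/\la+\la$.
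\item Suppose $|\om_{0,ik}|<c_1\la/2$ and $|\om_{ik}|\le\veps$. Then $|\Delta_{ik}|\le b_{ik}$, and \eqref{F1} applies.
\item Suppose $|\om_{0,ik}|<c_1\la/2$ and $|\om_{ik}|>\veps$. By \eqref{F2}, $|\Delta_{ik}|\ge c_1\la/2$, so $|\Delta_{ik}|\le2\Delta_{ik}^2/(c_1\la)$ and
\[ |F_{ik}\Delta_{ik}|\le C_2\la_0|\Delta_{ik}|\le\frac{2C_2}{c_1\sqrt K}\,\Delta_{ik}^2\le\eta\Delta_{ik}^2, \]
provided $K_0$ is large enough.
\end{itemize}
This proves \eqref{pointwise}. Note that $\sum_kb_{ik}=r_i+p\veps\le2r_i$.

Fix $j$ and write $\mu=\mu^j$. By Lemma \ref{lem:mono} and \eqref{pointwise},
\begin{equation}\label{energy}
2\eta\sum_i\mu_i|\Delta_i|_2^2\le\sum_{i,k}\mu_iF_{ik}\Delta_{ik}\le\eta\sum_i\mu_i|\Delta_i|_2^2+C\la\sum_i\mu_ir_i .
\end{equation}
Since $\mu_j\ge1$, this gives \eqref{local}, and hence $|\Delta_j|_2^2\le CV\la r$. Summing the second inequality of \eqref{pointwise} over $k$ gives $|\Delta_j|_1\le CVr$.

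For $c$ small enough we deduce $\|\Delta\|\le\|\Delta\|_1\le1/(2M)$, so that
\begin{equation}\label{inside}
(2M)^{-1}I\preceq\Om\preceq2MI\qquad\text{on }\cG.
\end{equation}
The bound on $\|\Si-\Si_0\|$ now follows from $\Si_0-\Si=\Si_0\Delta\Si$. By \eqref{cond} and \eqref{inside}, $\Pi[\cG\given X]\ge\tPi[\cG]$ on $\cA$. Hence $E_0\Pi[\cG^c\given X]\le2(np)^{-3}$.

Finally, $\|\Delta\|_1\le\sqrt p\,\|\Delta\|\le3M\sqrt p$ on the support of $\Pi$. The contribution of $\cG^c$ to \eqref{risk} is thus at most $Cp(np)^{-3}\le C\la^2\le Cr^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
On $\cG$ we have $Y=0$ by \eqref{inside}. So \eqref{F1} states that $\|\Si-\Si_0\|_{\max}\le C_2\la$.

Let $A$ be the matrix in \eqref{accretive} for the vertex $j$. By the Cauchy--Schwarz inequality,
\[ \sum_k|\om_{0,jk}|=\sum_k|A_{jk}|\sqrt{\mu^j_k/\mu^j_j}\le|A_j|_2\sqrt V\le M\sqrt V. \]
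Thus $\|\Om_0\|_1\le M\sqrt V$, and $\|\Om\|_1\le2M\sqrt V$ on $\cG$. The identity $\Delta=\Om_0(\Si_0-\Si)\Om$ then gives $\|\Delta\|_{\max}\le2M^2C_2V\la$. This proves the entrywise bounds. Under the additional assumption, the first statement on graphs follows at once.

Every true edge now has $|\om_{ik}|>C'V\la>\veps$. By \eqref{F1} and \eqref{F2}, on the support of $\Om_0$ we have
\[ |F_{ik}\Delta_{ik}|\le C_2\la_0|\Delta_{ik}|\le\eta\Delta_{ik}^2+C\la_0^2 . \]
Off the support, the last two cases of the previous proof give $|F_{ik}\Delta_{ik}|\le\eta\Delta_{ik}^2+C\la\veps$. Since $p\la\veps\le\la_0^2$, arguing as in \eqref{energy} gives $|\Delta_j|_2^2\le CVs\la_0^2$. By \eqref{F2}, each false edge at $j$ with $|\om_{jk}|>\veps$ contributes at least $c_1^2K\la_0^2$ to $|\Delta_j|_2^2$. There are therefore at most $C''Vs/K$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
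For a symmetric matrix $N$, let $|N|$ denote the matrix of absolute values of its entries. Suppose $u,v$ are positive vectors with $|N|u\le\theta u$ and $|N|v\le\theta v$ entrywise, and let $P=\diag(u_i/v_i)$. The matrix $P^{1/2}|N|P^{-1/2}$ and its transpose both map the vector $z=(\sqrt{u_iv_i})_i$ to a vector bounded by $\theta z$. By Schur's test,
\begin{equation}\label{schur}
\|P^{1/2}NP^{-1/2}\|\le\theta .
\end{equation}
Fix a vertex $j$.

{\em Dominant type.} Let $N=MI-\Om_0$, so that $|N|v\le(M-1/M)v$ by \eqref{dom}. Set
\[ \theta=M-\frac1{2M},\qquad x=e_j+p^{-1}\mathbf 1,\qquad u=\sum_{l\ge0}\theta^{-l}|N|^lx . \]
Since $(M-1/M)/\theta\le1-1/(2M^2)$ and $|N|$ is symmetric, the series converges and $v^Tu\le2M^2v^Tx\le4M^2D$. Moreover $u$ is positive, $u_j\ge1$, and $|N|u=\theta(u-x)\le\theta u$.

Take $\mu^j_i=v_ju_i/v_i$. Then $\mu^j_j\ge1$ and $\sum_i\mu^j_i\le D\,v^Tu\le4M^2D^2$. By \eqref{schur}, $\|A-MI\|\le\theta$. This gives \eqref{accretive} with $2M$ in place of $M$.

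{\em Geometric type.} In this part, constants depend on $D,a,d$. For $\tau\in(0,1]$ and $R\ge1$, set $\mu_k=(1+\tau\rho(j,k))^{-a}$ and $P=\diag(\mu)$. Write $\Om_0=N'+N$, where $N'$ keeps the entries with $\rho(i,k)\le R$. Summing \eqref{geo} over dyadic shells gives
\begin{equation}\label{shells}
\sum_k\mu_k\le C\tau^{-d},\qquad \|N'\|_1\le C,\qquad \|N\|_1\le CR^{d-a}.
\end{equation}
If $\rho(i,k)\le R$, then both $\mu_i/\mu_k$ and $\mu_k/\mu_i$ are at most $(1+\tau R)^a$. Hence
\[ \|P^{1/2}N'P^{-1/2}-N'\|\le C\{(1+\tau R)^{a/2}-1\}. \]
To bound $(|N|\mu)_k$, split the indices $i$ into two groups. If $1+\tau\rho(j,i)\ge\frac12(1+\tau\rho(j,k))$, then $\mu_i\le2^a\mu_k$. Otherwise the triangle inequality gives $\tau\rho(i,k)>\frac12(1+\tau\rho(j,k))$, so that $|N_{ik}|\le D(2\tau)^a\mu_k$. With \eqref{shells}, this yields
\[ |N|\mu\le C(R^{d-a}+\tau^{a-d})\,\mu . \]
Applying \eqref{schur} with $u=\mu$ and $v=\mathbf 1$, we conclude that
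\[ \|A-\Om_0\|\le C\{(1+\tau R)^{a/2}-1+R^{d-a}+\tau^{a-d}\}. \]
Choose first $R$ large and then $\tau$ small, so that the right-hand side is at most $1/(2M)$. Then \eqref{accretive} holds with $2M$ in place of $M$, and \eqref{mass} holds with $V=C\tau^{-d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Here $\la\asymp\sqrt{\log p/n}$, and $V$ is bounded by Proposition \ref{prop:classes}. In case (a), the inequality $|x|\wedge\la\le|x|^q\la^{1-q}$ gives $r\le s\la^{1-q}$. In case (b), splitting the sum \eqref{defr} at distance $R=\la^{-1/a}$ gives $r\lesssim\la R^d+R^{d-a}\lesssim\la^{1-d/a}$. It remains to apply \eqref{risk}.
\end{proof}

{\em Technical lemmas.} The first two lemmas hold on the event $\cA$, for $K\ge K_0$ and $\la\le c$. About $\Om_0$ they use only that its spectrum lies in $[1/M,M]$.

\begin{lemma}\label{lem:apriori}
There is $B\ge1$, depending only on $M$ and $h$, such that the set
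\[ \cB=\big\{\Om:\ |\Om_j|_2\le B\ \text{ and }\ \Si_{jj}\le B\ \text{ for all }j\big\} \]
satisfies $\tPi[\cB^c]\le(np)^{-4}$.
\end{lemma}

\begin{proof}
For a given $j$, let $\Om_{-j}$ be $\Om$ without its $j$th row and column. Let $\beta=(\om_{jk})_{k\ne j}$ and $q=\beta^T\Om_{-j}^{-1}\beta$. Then $\gamma=\om_{jj}-q$ equals $1/\Si_{jj}$, and $\det\Om=\gamma\det\Om_{-j}$.

{\em Step 1: the diagonal of $\Si$.} Given all entries but $\om_{jj}$, the variable $\gamma$ has a density $f(\gamma)\propto\gamma^{n/2}e^{-n\phi(\gamma)/2}$ on $(0,\infty)$, where
\[ \phi'(\gamma)=S_{jj}+Y_{jj}\le2M+q+\gamma. \]
Let $b=2M+q+1$. If $\gamma\le e^{-2}/b$, then $\phi(e^2\gamma)-\phi(\gamma)\le1$, and so $f(e^2\gamma)\ge e^{n/2}f(\gamma)$. Integrating shows that $\gamma\le e^{-2}/b$ has probability at most $e^{-n/2}$. Since $q\le\om_{jj}$, we obtain with $\tPi$-probability at least $1-pe^{-n/2}$
\begin{equation}\label{diagS}
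\Si_{jj}\le e^2(2M+1+\om_{jj})\qquad\text{for all }j.
\end{equation}

{\em Step 2: a crude global bound.} We have $\tr(S\Om)\ge0$, and $\frac12(x-L)_+^2-\log x\ge x^2/8-C$ for $x>0$. Therefore
\begin{equation}\label{Ulower}
U(\Om)\ge\|\Om\|_F^2/8-Cp .
\end{equation}
Consider the box where $\om_{jj}\in[1,2]$ for all $j$ and $|\om_{jk}|\le\veps$ for all $j<k$. On it the spectrum of $\Om$ lies in $[1/2,3]$, so $U\le Cp$. By \eqref{Hbounds}, its $Q$-measure is at least $1/2$. As $\int_0^\infty e^{-nx^2/32}dx\le1$, it follows that
\[ \tPi\big[\|\Om\|_F^2>tp\big]\le2e^{Cnp-ntp/32}\le e^{-n} \]
for a large enough constant $t$. Outside this event $\tr\Om\le Cp$. Together with \eqref{diagS}, this gives
\begin{equation}\label{crude}
\|\Om_{-j}^{-1}\|\le\|\Si\|\le\tr\Si\le Cp\qquad\text{for all }j.
\end{equation}

{\em Step 3: one row.} Fix $j$ and condition on $\Om_{-j}$, assuming $\|\Om_{-j}^{-1}\|\le Cp$ as in \eqref{crude}. If $\xi_i$ are the eigenvalues of $\Om$, then
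\[ \Psi(\Om)=\tfrac12\|\Om-LI\|_F^2-\tfrac12\sum_i(L-\xi_i)_+^2 . \]
By Cauchy's interlacing theorem, the last sum exceeds the corresponding sum for $\Om_{-j}$ by an amount in $[0,L^2]$. Write $y=\om_{jj}$. Up to a term that depends only on $\Om_{-j}$, the function $U$ thus equals
\[ W=-\log(y-q)+S_{jj}y+2\sum_{k\ne j}S_{jk}\beta_k+\tfrac12(y-L)^2+|\beta|_2^2-\vartheta,\qquad \vartheta\in[0,L^2/2]. \]
On $\cA$ we have $|\sum_{k\ne j}S_{jk}\beta_k|\le M|\beta|_2+C_0\la_0|\beta|_1$. Also $-\log(y-q)\ge-y$. Hence
\begin{equation}\label{Wlower}
W\ge\tfrac14y^2+\tfrac12|\beta|_2^2-2C_0\la_0|\beta|_1-C .
\end{equation}
If $y\in[1,2]$ and $|\beta|_\infty\le\veps$, then $q\le Cp^2\veps^2\le1/2$, and so $W\le C$. This set of $(y,\beta)$ has measure at least $1/2$. By \eqref{Wlower}, the conditional probability of $\{y^2+|\beta|_2^2>t\}$ is therefore at most
\[ 2e^{Cn-nt/16}\int_0^\infty e^{-ny^2/16}dy\ \Big(\int e^{nC_0\la_0|x|-nx^2/8}\,H(dx)\Big)^{p-1}. \]
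Split the last integral at $|x|=\veps$. By \eqref{Hbounds} it is at most
\[ e^{nC_0\la_0\veps}+C(np)^{2C_0^2}(\sigma/\veps)^\nu\le1+1/p \]
for $K\ge K_0$. So the conditional probability is at most $e^{-n}$ for a large enough constant $t$.

A union bound gives $|\Om_j|_2\le C$ for all $j$, and then \eqref{diagS} gives $\Si_{jj}\le C$. The exceptional sets have total probability at most $pe^{-n/2}+(p+1)e^{-n}\le(np)^{-4}$.
\end{proof}

\begin{lemma}\label{lem:coord}
There are $C_1\ge1$ and $c_1\in(0,1]$, depending only on $M$ and $h$, such that the following hold for all $j,k$ with $\tPi$-probability at least $1-(np)^{-3}$:
\begin{itemize}
\item[(i)] $|G_{jk}|\le C_1\la$;
\item[(ii)] $|G_{jk}|\le C_1\la_0$ if $j=k$ or $|\om_{jk}|>\veps$;
\item[(iii)] $|\om_{jk}|\ge c_1\la$ if $j\ne k$ and $|\om_{jk}|>\veps$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $j<k$ and condition on all other entries. Let $\Om(t)$ be the matrix with $\om_{jk}=\om_{kj}=t$. On the open interval where $\Om(t)$ is positive definite, set $u(t)=U(\Om(t))/2$. The function $u$ is convex, $u'=G_{jk}$, and the conditional law of $\om_{jk}$ is proportional to $e^{-nu(t)}H(dt)$.

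Let $T=\{t:\Om(t)\in\cB\}$. On $\cB$ the smallest eigenvalue of $\Om$ is at least $1/(pB)$, so $T$ is a compact subset of $[-B,B]$. Let $t\in T$ and $|t'-t|\le\delta:=1/(4B)$. At $t$ we have
\[ \|\Si^{1/2}(e_je_k^T+e_ke_j^T)\Si^{1/2}\|\le2\sqrt{\Si_{jj}\Si_{kk}}\le2B . \]
Hence $\Om(t')\succeq\Om(t)/2$, and the diagonal entries of $\Om(t')^{-1}$ are at most $2B$. The derivative of $-\Si_{jk}$ with respect to $t'$ is $\Si_{jj}\Si_{kk}+\Si_{jk}^2\le8B^2$, and $Y_{jk}$ is $1$-Lipschitz in $t'$. So, with $\kappa=8B^2+1$,
\begin{equation}\label{lip}
u'\ \text{ is $\kappa$-Lipschitz on }[t-\delta,t+\delta],\qquad\text{for every }t\in T.
\end{equation}

{\em Proof of (i) and (ii).} Let $n^{-1/2}\le x\le2\kappa\delta$. Let $T_+$ be a nonempty measurable subset of $T$ on which $u'\ge x$, and put $t_0=\inf T_+$. Then $t_0\in T$ and $u'(t_0)\ge x$. By convexity, $u\ge u(t_0)$ on $T_+$. By \eqref{lip}, $u'\ge x/2$ on $[t_0-x/(2\kappa),t_0]$. Therefore
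\[ u\le u(t_0)-\frac{x^2}{8\kappa}\qquad\text{on }J=\Big[t_0-\frac{x}{2\kappa},\,t_0-\frac{x}{4\kappa}\Big]. \]
Comparing $T_+$ with $J$ and using \eqref{Hbounds}, the conditional probability of $T_+$ is at most
\begin{equation}\label{shift}
e^{-nx^2/(8\kappa)}\,\frac{H(T_+)}{H(J)}\le C\sqrt n\,e^{-nx^2/(8\kappa)}\,\sigma^{-\nu}H(T_+).
\end{equation}
The same bound holds for subsets of $T$ on which $u'\le-x$.

For (i), take $x=C_1\la$ and use $H(T_+)\le1$. As $e^{-n\la^2}=\sigma$, the bound \eqref{shift} is at most $C\sqrt n\,\sigma^{C_1^2/(8\kappa)-\nu}$.

For (ii), take $x=C_1\la_0$ and $T_+\subset\{|t|>\veps\}$. Then $\sigma^{-\nu}H(T_+)\le C\veps^{-\nu}$ by \eqref{Hbounds}, so the scale $\sigma$ cancels. The bound \eqref{shift} is at most $C\sqrt n\,(np)^{2\nu-C_1^2/(8\kappa)}$.

Both bounds are below $(np)^{-7}$ for a large enough $C_1$ that does not depend on $K$. The requirement $C_1\la\le2\kappa\delta$ holds for $c$ small enough.

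For a diagonal entry, the same argument applies with $u'=G_{jj}/2$ and Lebesgue measure in place of $H$. Property \eqref{lip} still holds, and the ratio of measures in \eqref{shift} is at most $C/x$. Taking $x=C_1\la_0/2$, and increasing $C_1$ if needed, gives (ii) and hence (i) on the diagonal.

{\em Proof of (iii).} Let $c_1^2=1\wedge\{\nu/(6\kappa)\}$ and
\[ T_0=\{t\in T:\ \veps<|t|<c_1\la,\ |u'(t)|\le C_1\la_0\}. \]
If $t\in T_0$ and $|t'|\le\veps$, then $|t'-t|\le2c_1\la\le\delta$. By \eqref{lip},
\[ u(t')-u(t)\le2C_1c_1\la_0\la+2\kappa c_1^2\la^2\le3\kappa c_1^2\la^2+C_1^2\la_0^2/\kappa\le\nu\la^2/2+C_1^2\la_0^2 . \]
Since $H([-\veps,\veps])\ge1/2$, the conditional probability of $T_0$ is at most
\[ 2\sigma^{-\nu/2}(np)^{C_1^2}H(|x|>\veps)\le C(np)^{C_1^2+2\nu-K\nu/2}\le(np)^{-7} \]
for $K\ge K_0$. A union bound over the entries, together with Lemma \ref{lem:apriori}, concludes the proof.
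\end{proof}

\begin{lemma}\label{lem:mono}
Let $P=\diag(\mu)$ be positive, and suppose that $A=P^{1/2}\Om_0P^{-1/2}$ satisfies \eqref{accretive}. Then for every positive definite $\Om$, with $\Delta=\Om-\Om_0$ and $F=\Si_0-\Si+Y$,
\[ \sum_{i,k}\mu_iF_{ik}\Delta_{ik}\ \ge\ \frac1{8M^4}\sum_i\mu_i|\Delta_i|_2^2 . \]
\end{lemma}

\begin{proof}
The two sums equal $\tr(PF\Delta)$ and $\tr(P\Delta^2)$. For $x=Az$ we have $x^TA^{-1}x=z^TAz\ge|z|_2^2/M\ge|x|_2^2/M^3$. Moreover,
\[ P\Si_0=P^{1/2}A^{-1}P^{1/2},\qquad \Om_0P=P^{1/2}A^TP^{1/2},\qquad \Om_0P\Om_0=P^{1/2}A^TAP^{1/2}. \]
Write $\mathrm{Sym}$ for the symmetric part of a matrix, and recall that $L=2M$. It follows that
\begin{equation}\label{three}
\mathrm{Sym}(P\Si_0)\succeq M^{-3}P,\qquad \mathrm{Sym}\{(LI-\Om_0)P\}\succeq MP,\qquad \Om_0P\Om_0\preceq M^2P.
\end{equation}
Now use $\Si_0-\Si=\Si_0\Delta\Si$ and $Y\Delta=Y^2+Y(LI-\Om_0)$. As $\Delta\Si\Delta$ and $Y$ are positive semidefinite, \eqref{three} gives
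\begin{align}
\tr(PF\Delta)&=\tr(P\Si_0\,\Delta\Si\Delta)+\tr(PY^2)+\tr\{Y(LI-\Om_0)P\}\nonumber\\
&\ge M^{-3}\tr(P\Delta\Si\Delta)+\tr(PY^2)+M\tr(PY).\label{lowerF}
\end{align}
Note that no localisation of $\Om$ or $\Si$ has been used.

Let $\Theta$ be the spectral projector of $\Om$ onto the eigenvalues larger than $4M$. Then
\[ I-\Theta\preceq4M\Si,\qquad \Om\Theta\Om\preceq4Y^2,\qquad \Theta\preceq Y/(2M). \]
Also $\Delta\Theta\Delta\preceq2\Om\Theta\Om+2\Om_0\Theta\Om_0$, and $\tr(P\Om_0\Theta\Om_0)\le M^2\tr(P\Theta)$ by \eqref{three}. Therefore
\begin{align*}
\tr(P\Delta^2)&=\tr\{P\Delta(I-\Theta)\Delta\}+\tr(P\Delta\Theta\Delta)\\
&\le4M\tr(P\Delta\Si\Delta)+8\tr(PY^2)+M\tr(PY).
\end{align*}
All three traces are nonnegative, so the last line is at most $8M^4$ times the right-hand side of \eqref{lowerF}.
\end{proof}

\end{document}
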